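\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\srees}[1]{\mathcal{R}_s(#1)}
\newcommand{\length}[2]{\ell_{#1}(\,#2\,)}

\begin{document}
\title[Symbolic Rees rings of space monomial curves]{An elementary proof of the
Kurano--Nishida theorem on symbolic Rees rings of space monomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gp$ be the prime ideal of a space monomial curve over a field of
characteristic $0$, and suppose that one of its three minimal generators is a
negative curve. Kurano and Nishida showed that a single homogeneous component of a
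single symbolic power decides whether the symbolic Rees ring of $\gp$ is
Noetherian. In this paper, we give a short proof of their theorem that takes place
in the polynomial ring and its localization at $\gp$. It uses no reduction mod $p$,
no line bundles and no cohomology, and it assumes neither Huneke's nor Cutkosky's
criterion.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and $a$, $b$, $c$ pairwise coprime positive integers. We give
the variables of $S = K[x,y,z]$ the degrees $a$, $b$, $c$, and write $\gp$ for the
homogeneous prime ideal with $S/\gp = K[\tau^a,\tau^b,\tau^c]$. Its symbolic powers
$\gp^{(n)} = \gp^nS_\gp \cap S$ are homogeneous, and they form the symbolic Rees
ring
\[
\srees{\gp} = \bigoplus_{n \ge 0} \gp^{(n)}T^n \subset S[T].
\]
Huneke~\cite{Hu} characterized the Noetherian property of this ring by an equality
of lengths. Cutkosky~\cite{Cu} characterized it by the existence of two disjoint
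curves on the blow-up $X$ of $\operatorname{Proj} S$ at $\gp$. The property can
fail in characteristic $0$, as Goto--Nishida--Watanabe~\cite{GNW} discovered, and
Gonz\'alez--Karu~\cite{GK} later produced many more examples.

We now state the theorem to be proved. Suppose that $\gp$ needs three generators.
By Herzog~\cite{Her}, they can be taken to be
\begin{equation}\label{gens}
f = x^s - y^{t_1}z^{u_1}, \quad g = y^t - x^{s_2}z^{u_2}, \quad
h = z^u - x^{s_3}y^{t_3},
\end{equation}
where all the exponents are positive and $s = s_2+s_3$, $t = t_1+t_3$,
$u = u_1+u_2$. One calls $h$ a negative curve if $uc < \sqrt{abc}$.

\begin{Theorem}[Kurano--Nishida {\cite[Theorem~1.1]{KN}}]\label{main}
Suppose that
\begin{itemize}
\item[(i)] the characteristic of $K$ is $0$,
\item[(ii)] the binomials (\ref{gens}) are a minimal system of generators of $\gp$,
\item[(iii)] $uc < \sqrt{abc}$.
\end{itemize}
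Then $\srees{\gp}$ is Noetherian if and only if some $\eta \in [\gp^{(u)}]_{ab}$
satisfies Huneke's condition together with $h$, namely
\begin{equation}\label{huneke}
\length{S}{S/(x,h,\eta)} = u\cdot\length{S}{S/(x)+\gp}.
\end{equation}
\end{Theorem}

The proof in \cite{KN} passes to characteristic $p$, applies Fujita's vanishing
theorem on $X$, and returns to characteristic $0$ by studying the degrees of
generators of $\srees{\gp}$. Inagawa--Kurano~\cite[Sections~3--5]{IK} gave a second
proof, which stays in characteristic $0$, on their way to a combinatorial criterion
for finite generation. The shortest form of that proof known to us is in
Kurano~\cite[Theorem~3.1]{Ku}, where other negative curves are treated as well.
Let $C \subset X$ be the proper transform of $V_+(h)$. In the second proof,
Cutkosky's criterion shows that a power of a certain line bundle on the thickening
$uC$ is trivial. One proves $C \simeq \mathbb{P}^1_K$, and extracts roots on an
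affine cover to trivialize the bundle itself. The trivialization is then lifted to
$X$ by the vanishing of an $H^1$.

We keep two ideas from \cite{IK} and \cite{Ku}: one should extract a root, and it
is enough to do so up to order $u$ along the negative curve. Our point is that the
root can be taken of one polynomial, directly in $S$. Newton's iteration then asks
for division by a non-unit, but the required divisibility is forced by the order of
vanishing at $\gp$. Thus nothing has to be glued or lifted, and $X$ is not needed.
The polynomial to start from comes from counting linear equations and the ascending
chain condition, in place of Cutkosky's criterion. Apart from (\ref{gens}), we use
only basic properties of regular local rings and Macaulay's unmixedness theorem, in
this form: \emph{an ideal of $S$ that is generated by two elements and has radical
$\gp$ is $\gp$-primary.}

In Section~\ref{sec2}, we write down the residue class of $\eta$ modulo $h$ and
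prove the division lemma. In Section~\ref{sec3}, we prove Theorem~\ref{main}.

\section{Division modulo the negative curve}\label{sec2}

From now on we assume (ii). We set $R = S_\gp$ and $\gn = \gp R$. The relation
\begin{equation}\label{syz}
y^{t_3}f + z^{u_1}g + x^{s_2}h = 0
\end{equation}
shows that $g$, $h$ is a regular system of parameters of $R$. So $R/hR$ is a
discrete valuation ring. For $\varphi \in R$, let $\nu(\varphi)$ be the valuation of
its class in $R/hR$, with $\nu(\varphi) = \infty$ for $\varphi \in hR$. Then
$\nu(g) = 1$, monomials have value $0$, and
\begin{equation}\label{nu}
\nu(\varphi) \ge n \iff \varphi \in \gn^n + hR .
\end{equation}
As the associated graded ring of $R$ is a domain, for $0 \le j \le n$ we have
\begin{equation}\label{cancel}
h^j\varphi \in \gn^n \ \Longrightarrow\ \varphi \in \gn^{n-j}
\ \Longrightarrow\ \nu(\varphi) \ge n-j .
\end{equation}
The ring $K[\tau^a,\tau^b,\tau^c]/(\tau^a)$ has a basis consisting of one power of
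$\tau$ for each residue class of exponents mod $a$. Since
$(x)+\gp = (x, y^t, y^{t_1}z^{u_1}, z^u)$, we get
\begin{equation}\label{a}
a = \length{S}{S/(x)+\gp} = tu - t_3u_2 .
\end{equation}

\begin{Lemma}\label{zeta}
There exists $\zeta \in S_{ab}$ such that
\[
\zeta \equiv y^a \bmod xS, \qquad \nu(\zeta) = u, \qquad \sqrt{(h,\zeta)S} = \gp .
\]
\end{Lemma}

\begin{proof}
We expand $g^u$, replace $z^u$ by $x^{s_3}y^{t_3}$, and divide by $y^{t_3u_2}$.
Explicitly, write $iu_2 = k_iu + r_i$ with $0 \le r_i < u$, and put
\[
\zeta = \sum_{i=0}^u (-1)^i\binom{u}{i}
x^{is_2+k_is_3}\, y^{t(u-i)-t_3(u_2-k_i)}\, z^{r_i} .
\]
We have $u_2 - k_i = \lceil (u-i)u_2/u \rceil \le u-i$, so the exponent of $y$ is at
least $t_1(u-i)$. Hence $\zeta \in S$ and
$\zeta \equiv \pm x^{us_2+u_2s_3} \bmod yS$. By construction $\zeta$ is homogeneous
and
\[
y^{t_3u_2}\zeta \equiv g^u \bmod hS,
\]
so $\nu(\zeta) = u$. The only term not divisible by $x$ is the one with $i = 0$,
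which is $y^a$ by (\ref{a}). In particular $\deg\zeta = ab$.

Both $h$ and $\zeta$ lie in $\gp$. Let $P$ be any prime ideal containing them. If
$y \notin P$, then $g \in P$, and $f \in P$ by (\ref{syz}). If $y \in P$, then $P$
contains powers of $z$ and $x$, so $P = (x,y,z)$. In either case $P \supset \gp$.
\end{proof}

\begin{Example}
For $(a,b,c) = (8,19,9)$, we have $g = y^3 - x^6z$, $h = z^3 - xy$ and
$\zeta = y^8 - 3x^6y^5z + 3x^{12}y^2z^2 - x^{19}$. Here $y\zeta = g^3 + x^{18}h$, so
$\zeta$ is not even in $\gp^{(2)}$. Our task will be to move $\zeta$ into
$\gp^{(u)}$ by adding a multiple of $h$.
\end{Example}

\begin{Lemma}\label{division}
Let $k \ge 0$ and $\varphi \in S_d$. If $\nu(\varphi) \ge ku$, then
$\varphi \equiv \zeta^kq \bmod hS$ for some $q \in S_{d-kab}$. In particular, every
element of $[\gp^{(ku)}]_{kab}$ is a scalar multiple of $\zeta^k$ modulo $hS$.
\end{Lemma}

\begin{proof}
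We may assume $k > 0$. Since $\nu(\varphi) \ge \nu(\zeta^k)$, we have
$\varphi \in (h,\zeta^k)R$. The ideal $(h,\zeta^k)S$ is $\gp$-primary by the
unmixedness theorem, so it contains $\varphi$. Now take components of degree $d$.
\end{proof}

We also recall why a point of multiplicity $n$ imposes at most $n(n+1)/2$
conditions.

\begin{Lemma}\label{count}
For all $n > 0$ and all $d$, we have $\dim_K [S/\gp^{(n)}]_d \le n(n+1)/2$.
\end{Lemma}

\begin{proof}
The graded $S/\gp$-module $M = \gp^{(k)}/\gp^{(k+1)} \subset \gn^k/\gn^{k+1}$ is
torsion-free of rank $k+1$. So any $k+2$ elements of $M_d$ satisfy a non-trivial
homogeneous linear relation over $S/\gp$. Its coefficients are scalar multiples of
one power of $\tau$, which may be cancelled. Hence $\dim_K M_d \le k+1$, and we sum
over $0 \le k < n$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec3}

We first find the polynomial whose root will be taken. The plan of the next proof
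goes back to Zariski~\cite{Za} (see also \cite[Section~2.3]{La}): a fixed component
of bounded multiplicity is incompatible with finite generation. The count resembles
the one of Ebina and Uchisawa reproduced in \cite[Proposition~4.6]{KN}.

\begin{Proposition}\label{multiple}
Assume (iii). If $\srees{\gp}$ is Noetherian, then, for some $e > 0$, there exists
$F \in [\gp^{(eu)}]_{eab}$ that is not divisible by $h$.
\end{Proposition}

\begin{proof}
Put $N = ab + utb$. We claim that, for every $e > 0$, there exists
\[
\varphi_e \in [\gp^{(eu)}]_{eab+N} \setminus hS .
\]
Put $n = eu$. Consider the pairs $(i,j)$ of non-negative integers with $i+j < n$,
together with the pair $(n,0)$. For each of them, write $i = ku+r$ with
$0 \le r < u$. Condition (iii) says that $\deg h < ab/u$, so
\[
\deg(\zeta^kg^rh^j) \le (i+j)\,ab/u + utb \le eab + N - ab .
\]
Every integer $\ge ab$ is the degree of a monomial in $x$ and $y$. Multiplying
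$\zeta^kg^r$ by a suitable monomial, we therefore get $\psi_{ij} \in S$ such that
$\nu(\psi_{ij}) = i$ and $h^j\psi_{ij} \in S_{eab+N}$.

There are $n(n+1)/2+1$ pairs. By Lemma~\ref{count}, we can choose
$\lambda_{ij} \in K$, not all zero, such that
$\varphi_e = \sum \lambda_{ij}h^j\psi_{ij}$ lies in $\gp^{(n)}$. Among the pairs with
$\lambda_{ij} \neq 0$, take the least $j$, and then the least $i$ for this $j$. Then
$\nu(\varphi_e/h^j) = i$, so $i+j \ge n$ by (\ref{cancel}). Thus $(i,j) = (n,0)$ and
$\nu(\varphi_e) = n < \infty$, which proves the claim.

The ideals $(\varphi_1T^u, \ldots, \varphi_mT^{mu})$ of $\srees{\gp}$ form an
ascending chain. Hence, for some $m$, we have
\[
\varphi_m = \sum_{e=1}^{m-1} F_e\,\varphi_{m-e} \qquad (F_e \in \gp^{(eu)}) .
\]
Because $N$ does not depend on $e$, we may replace each $F_e$ by its component of
degree $eab$. As $h$ does not divide $\varphi_m$, it cannot divide every $F_e$.
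\end{proof}

The next proposition is the main step. Newton's iteration builds an $e$th root of
$F$ modulo $h^u$. At each stage, the single inequality (\ref{key}) shows both that
the correction is a polynomial and that it keeps the multiplicity at $\gp$.

\begin{Proposition}\label{root}
Let $e > 0$ be invertible in $K$. Suppose that $F \in [\gp^{(eu)}]_{eab}$ is not
divisible by $h$. Then there exists $\eta \in [\gp^{(u)}]_{ab}$ such that
$\eta \equiv \zeta \bmod hS$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{division}, we may scale $F$ so that $F \equiv \zeta^e \bmod hS$. For
$j = 1, \ldots, u$, we shall construct $\eta_j \in S_{ab}$ such that
\[
\eta_j \equiv \zeta \bmod hS, \qquad \eta_j^e \equiv F \bmod h^jS, \qquad
\eta_j \in \gn^u + h^jR .
\]
Since $h^u \in \gn^u$, the element $\eta = \eta_u$ will then be as required.

By (\ref{nu}), we can take $\eta_1 = \zeta$. Suppose that $\eta_j$ is given and
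$j < u$. Write
\[
F = \eta_j^e + h^jH, \qquad \eta_j = \gamma + h^j\delta
\]
with $H \in S_{eab-juc}$, $\gamma \in \gn^u$ and $\delta \in R$. The element
$F - \gamma^e$ lies in $\gn^{eu}$. Expanding $\gamma^e = (\eta_j - h^j\delta)^e$, we
see that it is congruent to $h^j(H + e\zeta^{e-1}\delta)$ modulo $h^{j+1}R$. So
(\ref{cancel}) gives
\begin{equation}\label{key}
\nu(H + e\zeta^{e-1}\delta) \ge eu - j .
\end{equation}
As $j < u$, it follows that $\nu(H) \ge (e-1)u$. By Lemma~\ref{division} applied to
$H/e$, there exists $q \in S_{ab-juc}$ such that
$H \equiv e\zeta^{e-1}q \bmod hS$. We put
\[
\eta_{j+1} = \eta_j + h^jq .
\]
Then $\eta_{j+1} \equiv \zeta \bmod hS$ and
$\eta_{j+1}^e \equiv \eta_j^e + h^je\zeta^{e-1}q \equiv F \bmod h^{j+1}S$. Moreover,
(\ref{key}) now reads $\nu(e\zeta^{e-1}(q+\delta)) \ge eu-j$, that is,
$\nu(q+\delta) \ge u-j$. By (\ref{nu}), we obtain
\[
\eta_{j+1} = \gamma + h^j(q+\delta) \in \gn^u + h^j(\gn^{u-j} + hR)
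= \gn^u + h^{j+1}R . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\srees{\gp}$ is Noetherian. Propositions~\ref{multiple} and \ref{root}
give $\eta \in [\gp^{(u)}]_{ab}$ with $\eta \equiv \zeta \bmod hS$. Then
$(x,h,\eta) = (x,z^u,y^a)$ has colength $ua$, and (\ref{huneke}) follows from
(\ref{a}).

The converse is a case of Huneke's criterion~\cite{Hu}. To keep the paper
self-contained we prove it directly, specializing the argument of
\cite[Lemma~2.6]{KN}. Suppose that $\eta \in [\gp^{(u)}]_{ab}$ satisfies
(\ref{huneke}). Then $\eta \notin hS$, because $S/(x,h)$ has infinite length. By
Lemma~\ref{division}, we may assume $\eta \equiv \zeta \bmod hS$. Since
$\nu(\eta) = u$, we have $\gn^u \subset (\eta,h)R$, and so
$\gn^u = \eta R + h\gn^{u-1}$ by (\ref{cancel}). Multiplying repeatedly by $\gn$, we
get
\[
\gn^{u+m-1} = \eta\,\gn^{m-1} + h^m\gn^{u-1} \qquad (m \ge 1) .
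\]
Thus any $\varphi \in \gp^{(u+m-1)}$ has the form $\eta\alpha' + h^m\beta'$ with
$\alpha' \in \gn^{m-1}$ and $\beta' \in \gn^{u-1}$. The ideal $(\eta,h^m)S$ is
$\gp$-primary by Lemma~\ref{zeta} and the unmixedness theorem, so also
$\varphi = \eta\alpha + h^m\beta$ with $\alpha, \beta \in S$. As $\eta$, $h^m$ is an
$R$-regular sequence, we have $\alpha - \alpha' \in h^mR$ and
$\beta - \beta' \in \eta R$. Hence $\alpha \in \gp^{(m-1)}$ and
$\beta \in \gp^{(u-1)}$, which shows that
\[
\gp^{(u+m-1)} = \eta\,\gp^{(m-1)} + h^m\gp^{(u-1)} \qquad (m \ge 1) .
\]
Therefore $\srees{\gp} = S[\gp T, \gp^{(2)}T^2, \ldots, \gp^{(u)}T^u]$, and this ring
is Noetherian.
\end{proof}

\begin{Remark}
Condition (iii) was used only for the degree estimate in
Proposition~\ref{multiple}, and condition (i) only to make $e$ invertible in
Proposition~\ref{root}.
\end{Remark}

\end{document}
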